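\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}

\title{Local Estimates for Primitive Abundant Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a real number \(\alpha>1\), let
\[
  N_\alpha(x)=\#\{n\leq x:\sigma(n)\geq\alpha n,\ \sigma(d)<\alpha d
  \text{ for all proper divisors }d\text{ of }n\}.
\]
Erd\H{o}s proved that \(\log(x/N_2(x))\) has order \(\sqrt{\log x\log\log x}\), and asked whether \(N_2(2x)/N_2(x)\to2\). We show that the answer is yes. If \(\alpha\) is not a Liouville number, then
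\[
  \frac{N_\alpha(2x)}{N_\alpha(x)}=2+O\bigl((\log x)^{-1/2+\varepsilon}\bigr),
\]
and a corresponding formula holds in short intervals. The exponent \(1/2\) is best possible. We also express \(N_\alpha(x)\), up to a factor \(\exp\{o(\sqrt{\log x\log\log x})\}\), in terms of the distribution function of \(\sigma(n)/n\). It follows that
\[
  N_\alpha(x)=x\exp\{-(\sqrt2+o(1))\sqrt{\log x\log\log x}\}
\]
for almost every \(\alpha\). The value of this constant at \(\alpha=2\) remains open.
\end{abstract}

\section{Introduction}
Let \(\alpha>1\) be real. An integer \(n\geq1\) is \emph{\(\alpha\)-deficient} if \(\sigma(n)<\alpha n\). It is \emph{primitive \(\alpha\)-abundant} if it is not \(\alpha\)-deficient but all its proper divisors are. Write \(N_\alpha(x)\) for the number of primitive \(\alpha\)-abundant \(n\leq x\), and put
\[
  \cL:=\sqrt{\log x\log\log x}.
\]
Erd\H{o}s~\cite{Erdos1934} used the case \(\alpha=2\) in his elementary proof that the abundant numbers have a density. In~\cite{Erdos1935} he showed that, for large \(x\),
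\begin{equation}\label{eq:erdos}
  x\e^{-c_1\cL}\leq N_2(x)\leq x\e^{-c_2\cL}
\end{equation}
with \(c_1=8\) and \(c_2=1/25\). Ivi\'c~\cite{Ivic} improved both constants. Avidon~\cite{Avidon} obtained \(c_1=\sqrt2+\varepsilon\) and \(c_2=1-\varepsilon\), and these values have not been improved since (see \cite{Lichtman,McNewSetty}).

Erd\H{o}s asked\footnote{We recall this question from the introduction of~\cite{Avidon}, and give the attribution from memory.} whether
\[
  \lim_{x\to\infty}\frac{N_2(2x)}{N_2(x)}=2.
\]
The bounds in \eqref{eq:erdos} are too far apart to show even that this ratio is bounded. Our first theorem answers the question.

We call \(\alpha\) \emph{non-Liouville} if there is \(A\geq1\) such that \(|\alpha-b/m|\gg m^{-A}\) for all fractions \(b/m\neq\alpha\). All rational numbers and almost all real numbers have this property.

\begin{theorem}\label{thm:local}
Let \(\alpha>1\) be non-Liouville, and fix \(\varepsilon\in(0,1/2)\). Uniformly for
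\(x\exp\{-(\log x)^{1/2-\varepsilon}\}\leq H\leq x\),
\[
  N_\alpha(x+H)-N_\alpha(x)
  =\frac Hx N_\alpha(x)\Bigl(1+O\bigl((\log x)^{-1/2+\varepsilon}\bigr)\Bigr).
\]
\end{theorem}

The choice \(H=x\) gives \(N_\alpha(2x)/N_\alpha(x)\to2\). The error term cannot be replaced by \(O((\log x)^{-1/2})\). Indeed, multiplying the ratios along the powers of \(2\) would then give \(\log(x/N_\alpha(x))\ll\sqrt{\log x}\), whereas \(N_\alpha(x)\leq x\e^{-c_\alpha\cL}\) for some \(c_\alpha>0\) (see \cite[Lemma~2.1]{KobayashiPollack}).

Our second theorem concerns the size of \(N_\alpha(x)\). Davenport~\cite{Davenport} proved that the density \(F(t)\) of the integers with \(\sigma(n)/n\leq t\) exists and is continuous in \(t\). Put
\[
  \Delta(y):=F(\alpha)-F(\alpha\e^{-1/y}),
  \qquad
  M(x):=x\sup_{y\geq2}\Delta(y)\exp\Bigl\{-\frac{\cL^2}{2\log y}\Bigr\}.
\]

\begin{theorem}\label{thm:size}
If \(\alpha>1\) is non-Liouville, then \(N_\alpha(x)=M(x)\e^{o(\cL)}\).
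\end{theorem}

It is expected that \eqref{eq:erdos} holds with \(c_1,c_2=c+o(1)\) for a single constant \(c\); see~\cite{Lichtman}. Theorem~\ref{thm:size} says exactly when this happens, and settles the corresponding problem for almost all \(\alpha\).

\begin{corollary}\label{cor:constant}
Let \(\alpha>1\) be non-Liouville. If one of the limits
\[
  c=\lim_{x\to\infty}\frac{\log(x/N_\alpha(x))}{\cL},
  \qquad
  \kappa=\lim_{y\to\infty}\frac{\log(1/\Delta(y))}{\log y}
\]
exists, then so does the other, and \(c=\sqrt{2\kappa}\). For almost every \(\alpha>1\),
\[
  N_\alpha(x)=x\e^{-(\sqrt2+o(1))\cL}.
\]
\end{corollary}

We do not determine \(c\) for \(\alpha=2\); Remark~\ref{rem:two} describes the obstacle. Some Diophantine hypothesis is needed for bounds of this shape, since Erd\H{o}s~\cite{Erdos1959} found Liouville numbers \(\alpha\) for which the primitive \(\alpha\)-abundant numbers have a divergent sum of reciprocals.

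The closest analogue of Theorem~\ref{thm:local} comes from the theory of smooth numbers. Hildebrand and Tenenbaum~\cite{HildebrandTenenbaum} obtained precise estimates for the ratio \(\Psi(2x,y)/\Psi(x,y)\) from a saddle-point formula for \(\Psi(x,y)\). Their starting point is an Euler product, and primitive abundant numbers have none. We instead compare the counts in two intervals directly, by replacing two prime factors of each number. This is possible even though the counts themselves depend on the poorly understood function \(\Delta\).

Some of our tools are old. The proof of Lemma~\ref{lem:crude} adapts the argument of Erd\H{o}s in~\cite{Erdos1935}. Lemma~\ref{lem:greedy} is a counting version of the familiar greedy approximation of real numbers by values of \(\sigma(n)/n\); see, for example, Wolke~\cite{Wolke}. Smooth numbers are bounded throughout by Rankin's method.

\subsection{Overview}
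Put \(g(n)=\log\alpha-\log(\sigma(n)/n)\) and \(\theta(t)=\log(1+1/t)\). By Lemma~\ref{lem:criterion}, \(n\) is primitive \(\alpha\)-abundant exactly when
\[
  0\leq-g(n)<\theta(Q(n)),
\]
where \(Q(n)\) is comparable to the largest prime power dividing \(n\). Suppose that \(n=kpq\), where the prime \(q\) is much smaller than the prime \(p\), and \(p\) is much smaller than \(Q(n)\). If \(p\) is multiplied by a bounded factor, a small relative change in \(q\) restores the value of \(\theta(p)+\theta(q)\). Thus \(p\) controls the size of \(n\), while \(q\) keeps \(n\) primitive. For fixed \(k\), the prime number theorem in short intervals shows that the resulting numbers are evenly spread. Section~\ref{sec:exchange} makes this precise, using slowly varying weights to select the pair \((p,q)\).

The main task is to show that almost every primitive \(\alpha\)-abundant number has many such pairs. Avidon's bounds differ by a factor \(\e^{c\cL}\), which is as large as the saving available on the exceptional set. We therefore bound both the exceptional set and the whole set in terms of the unknown quantity \(M(x)\).

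The definition of \(M(x)\) reflects the following construction. Take a small deficient number \(m\) with \(g(m)\) near \(1/y\), and multiply it by primes of size about \(y\). The sum of \(1/m\) over such \(m\) is roughly \(\Delta(y)\), and the restriction on the primes costs a factor \(\exp\{-\cL^2/(2\log y)\}\). This gives the lower bound of Section~\ref{sec:lower}.

For the upper bound, we locate the first range \((z,zy^\delta]\) that contains a fixed large number of prime factors of \(n\). The part of \(n\) below that range is small. The primes in the range spread the values of \(g(n)\) evenly enough that the remaining factors can be summed freely; see Lemma~\ref{lem:concentration} and Proposition~\ref{prop:weighted}. The argument allows multiplicative weights, and in Section~\ref{sec:upper} suitable weights bound the exceptional set.

\subsection{AI Assistance}
This paper, including its proofs, was produced by an AI system. It has not been formally verified.

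\section{An Exact Criterion for Primitivity}\label{sec:criterion}
From now on \(\alpha\) is fixed and non-Liouville, with exponent \(A\). We write \(\cA\) for the set of primitive \(\alpha\)-abundant numbers, \(N\) for \(N_\alpha\), and \(N(I)\) for \(|\cA\cap I|\). The letters \(p,q\) denote primes. As usual, \(P^+(n)\) is the largest prime factor of \(n\), and \(\omega(n)\) is the number of distinct prime factors. The \emph{\(z\)-smooth part} of \(n\) is its largest divisor with no prime factor above \(z\). Implied constants may depend on \(\alpha\) and on the fixed parameters \(\varepsilon,\delta\).

Define
\[
  \ell(n):=\log\frac{\sigma(n)}n,\qquad
  g(n):=\log\alpha-\ell(n),\qquad
  \theta(t):=\log\Bigl(1+\frac1t\Bigr),
\]
and
\[
  Q(n):=\max_{p^a\| n}\,(p+p^2+\cdots+p^a),\qquad Q(1):=1.
\]
For \(n>1\), the number \(Q(n)+1\) is Kobayashi's \emph{significance} of \(n\)~\cite{Kobayashi}. Note that \(P^+(n)\leq Q(n)\leq2n\). The function \(\ell\) is additive, and
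\begin{equation}\label{eq:increment}
  \ell(p^a)-\ell(p^{a-1})=\theta(p+\cdots+p^a),
  \qquad \ell(p^a)\leq\frac2p.
\end{equation}

\begin{lemma}\label{lem:criterion}
\begin{enumerate}
\item[(a)] One has \(n\in\cA\) if and only if \(0\leq-g(n)<\theta(Q(n))\).
\item[(b)] If \(g(m)>0\), then \(g(m)\gg m^{-A}\).
\item[(c)] The function \(\ell\) is injective on squarefree integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(\ell\) increases under divisibility, \(n\in\cA\) means that \(g(n)\leq0\) and \(g(n/p)>0\) for all \(p\mid n\). Thus (a) follows from \eqref{eq:increment}. Part (b) follows from \(g(m)\geq(\alpha-\sigma(m)/m)/\alpha\).

For (c), suppose that \(d\sigma(d')=d'\sigma(d)\) with \(d\neq d'\) squarefree. We may assume that \((d,d')=1\) and that \(p=P^+(dd')\) divides \(d\). Then \(p\mid\sigma(d)\), so \(p\mid q+1\) for a prime \(q\mid d\). This forces \(q=2\) and \(p=3\). Hence \(d=6\) and \(d'=1\), which is not a solution.
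\end{proof}

Besides Mertens' estimates, we use four standard results.

First, Heath-Brown~\cite{HeathBrown} proved that \(\pi(t)-\pi(t-h)=(h/\log t)(1+O((\log\log t/\log t)^4))\) for \(t^{7/12}\leq h\leq t/(\log t)^4\). Subdividing longer intervals, we get
\begin{equation}\label{eq:short}
  \pi(t+h)-\pi(t)=\frac h{\log t}\Bigl(1+O\Bigl(\frac1{\log t}\Bigr)\Bigr)
  \qquad(t^{3/5}\leq h\leq10t).
\end{equation}

Second, if \(w\) is completely multiplicative and \(0\leq w(p)\leq p^{1/3}\) for \(p\leq y\), then the Euler product gives
\begin{equation}\label{eq:euler}
  \sum_{P^+(n)\leq y}\frac{w(n)}n\ll\exp\Bigl\{\sum_{p\leq y}\frac{w(p)}p\Bigr\}.
\end{equation}

Third, let \(f\) be a smooth real function on \([Z,2Z]\). If \(f'\) is monotone and \(\lambda\leq|f'|\leq1/2\), then the Kusmin--Landau inequality \cite[Theorem~2.1]{GrahamKolesnik} gives \(\sum_{Z<n\leq2Z}\e^{2\pi if(n)}\ll1/\lambda\). If \(k\geq2\) is fixed and \(|f^{(k)}|\asymp\lambda\), then van der Corput's test \cite[Theorems~5.9, 5.11 and~5.13]{Titchmarsh} gives
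\begin{equation}\label{eq:vdc}
  \sum_{Z<n\leq2Z}\e^{2\pi if(n)}
  \ll Z\lambda^{1/(2^k-2)}+Z^{1-2^{2-k}}\lambda^{-1/(2^k-2)}.
\end{equation}

Finally, let \(\nu_p\) be independent random variables with \(\PP(\nu_p=a)=(1-1/p)p^{-a}\) for \(a\geq0\). By the Erd\H{o}s--Wintner theorem \cite[Chapter~III.4]{Tenenbaum}, the limiting distribution of \(\ell(n)\) is that of \(X:=\sum_p\ell(p^{\nu_p})\). Since \(F\) is continuous,
\[
  \Delta(y)=\PP(0<\log\alpha-X\leq1/y).
\]

\section{Exchanging Two Primes}\label{sec:exchange}
This section reduces both theorems to two propositions. Fix \(\varepsilon\in(0,1/2)\), and put
\[
  D:=(\log x)^{1/2-\varepsilon}.
\]
Let \(\Lambda\geq4\) be the constant, depending only on \(\alpha\), that is chosen in Section~\ref{sec:lower}. We call \(n\) \emph{regular} if the following hold, with \(Q=Q(n)\) and \(U=\log x/\log Q\).
\begin{enumerate}
\item[(R1)] \(\cL/9\leq\log Q\leq\Lambda\cL\).
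\item[(R2)] At least \(U/3\) distinct primes \(p>Q^{3/4}\) divide \(n\).
\item[(R3)] For every real \(t\), at most \(U/30\) of these primes satisfy \(|\log p-t|\leq2D\).
\end{enumerate}

\begin{proposition}\label{prop:lower}
As \(x\to\infty\),
\[
  M(x)\geq x\e^{-(\sqrt2+o(1))\cL}
  \qquad\text{and}\qquad
  N(x)-N(x/2)\geq M(x)\e^{-o(\cL)}.
\]
\end{proposition}

\begin{proposition}\label{prop:upper}
One has \(N(2x)\leq M(x)\e^{o(\cL)}\). Moreover, there is \(c=c(\alpha,\varepsilon)>0\) such that the number \(B\) of elements of \(\cA\cap[x/4,2x]\) that are not regular satisfies
\[
  B\ll M(x)\e^{-c\cL}.
\]
\end{proposition}

These are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Theorem~\ref{thm:size} follows from them at once.

\begin{proof}[Proof of Theorem~\ref{thm:local}, assuming Propositions~\ref{prop:lower} and~\ref{prop:upper}]
Since \(\varepsilon\) is arbitrary, it is enough to prove the formula for \(x\e^{-D/4}\leq H\leq x\) with relative error \(O(1/D)\). Put \(u:=\log x/\cL\), so that \(D\ll u\ll\cL\). Let \(I\subseteq[x/4,2x]\) be any interval of length \(|I|\geq x\e^{-D/4}\).

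\medskip\noindent\emph{The weights.}
Put \(\phi(t):=\min\{1,\max\{0,t/D-1\}\}\), which vanishes for \(t\leq D\) and equals \(1\) for \(t\geq2D\). For \(s,t>0\), define
\[
  \psi_Q(s,t):=\phi\Bigl(\log\frac Qs\Bigr)\phi\Bigl(\log\frac st\Bigr)
  \phi\Bigl(\log\frac t{Q^{3/4}}+2D\Bigr).
\]
Multiplying \(s\) and \(t\) by factors \(\asymp1\) changes \(\psi_Q(s,t)\) by \(O(1/D)\). If \(\psi_Q(s,t)>0\), then
\begin{equation}\label{eq:support}
  s<Q\e^{-D},\qquad Q^{3/4}\e^{-D}<t<s\e^{-D}.
\end{equation}
Set
\[
  W(k):=\sum_{p\mid k}\sum_{q\mid k}\psi_{Q(k)}(p,q).
\]
Suppose that \(k\leq2x\) and that \(Q=Q(k)\) satisfies (R1). Then all primes allowed by \eqref{eq:support} exceed \(\sqrt Q\). There are \(O(u)\) prime factors of \(k\) above \(\sqrt Q\), and each divides \(k\) exactly once.

Let \(n\) be regular. By (R2) and (R3), it has at least \(3U/10\) prime factors in \((Q^{3/4},Q\e^{-2D})\). The logarithm of each is more than \(2D\) away from the logarithms of at least \(4U/15\) of the others. Hence at least \(U^2/25\) pairs have weight \(1\), and
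\[
  W(n)\geq2c_3u^2,\qquad c_3:=\frac1{50\Lambda^2}.
\]
Let \(\cK\) be the set of \(k\leq2x\) that satisfy (R1) and \(W(k)\geq c_3u^2\). We shall evaluate in two ways the sum
\[
  S(I):=\sum_{k\in\cK}\frac1{W(k)}
  \sum_{\substack{p,q\nmid k\\kpq\in\cA\cap I}}\psi_{Q(k)}(p,q).
\]

\medskip\noindent\emph{Grouping by \(n=kpq\).}
In every nonzero term, \(Q(n)=Q(k)\) and \(p,q>\sqrt{Q(n)}\). Thus each \(n\in\cA\cap I\) has total weight \(O(1)\). Now let \(n\) be regular, let \(p,q\mid n\), and suppose that \(\psi_{Q(n)}(p,q)>0\). Then \(k=n/(pq)\) is coprime to \(pq\), and it satisfies \(Q(k)=Q(n)\) and \(W(k)=W(n)+O(u)\). So \(k\in\cK\), and the total weight of \(n\) is \(1+O(1/u)\). Therefore
\begin{equation}\label{eq:first-count}
  S(I)=N(I)\bigl(1+O(1/D)\bigr)+O(B).
\end{equation}

\medskip\noindent\emph{Grouping by \(k\).}
For \(k\in\cK\) with \(g(k)>0\), write \(Q=Q(k)\) and
\[
  q_k:=\frac1{g(k)},\qquad p_k:=\frac x{kq_k}.
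\]
Let \(\cK^*\) consist of those \(k\) for which
\[
  Q^{0.74}\leq q_k\leq p_k\e^{-D/2},\qquad p_k\leq Q\e^{-D/2}.
\]
For \(k\in\cK^*\), let \(T_k(I)\) be the set of pairs of primes \(p,q\nmid k\) with \(q_k/2\leq q\leq2q_k\), \(kpq\in I\), and
\begin{equation}\label{eq:window}
  0\leq\theta(p)+\theta(q)-g(k)<\theta(Q).
\end{equation}
Such pairs have \(p_k/8\leq p\leq4p_k\). Hence \(\sqrt Q<q<p<Q\), and \(kpq\in\cA\) by Lemma~\ref{lem:criterion}(a). Conversely, a nonzero term of \(S(I)\) satisfies \eqref{eq:support} and \eqref{eq:window}, which give \(g(k)=(1+O(\e^{-D}))/q\). So that term has \(k\in\cK^*\) and \((p,q)\in T_k(I)\).

Fix \(k\in\cK^*\). For given \(p\asymp p_k\), condition \eqref{eq:window} says that \(q\) lies in an interval with endpoints \(q_k(1+O(\e^{-D/2}))\) and length \(q_k^2\theta(Q)(1+O(\e^{-D/2}))\). This length exceeds \(q_k^{0.64}\). By \eqref{eq:short}, the number of primes \(q\nmid k\) in the interval is
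\[
  \frac{q_k^2\theta(Q)}{\log q_k}\bigl(1+O(1/\cL)\bigr).
\]
For all these \(q\), the condition \(kpq\in I\) is equivalent to \(p\in I/(kq_k)\), unless \(p\) is within \(O(p_k\e^{-D/2})\) of an endpoint of that interval. The interval \(I/(kq_k)\) has length at least \(p_k\e^{-D/4}\). We apply \eqref{eq:short} to a slightly smaller and a slightly larger interval, and obtain
\[
  |T_k(I)|=|I|\,\tau_k\bigl(1+O(1/\cL)\bigr),
  \qquad
  \tau_k:=\frac{q_k\theta(Q)}{k\log p_k\log q_k}.
\]
On \(T_k(I)\) we have \(\psi_Q(p,q)=\psi_Q(p_k,q_k)+O(1/D)\). Consequently,
\[
  S(I)=\rho|I|+O\Bigl(\frac1D\sum_{k\in\cK^*}\frac{|T_k(I)|}{W(k)}\Bigr),
  \qquad
  \rho:=\sum_{k\in\cK^*}\frac{\tau_k\,\psi_{Q(k)}(p_k,q_k)}{W(k)}.
\]
The number \(\rho\) does not depend on \(I\). The sum in the error term is \(O(N(I))\), because each \(n\in\cA\cap I\) arises from \(O(u^2)\) triples \((k,p,q)\). Comparing with \eqref{eq:first-count}, we find that
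\[
  N(I)=\rho|I|\bigl(1+O(1/D)\bigr)+O(B).
\]

\medskip\noindent\emph{Conclusion.}
Put \(N^*(x):=N(x)-N(x/2)\). The two propositions give \(B\ll N^*(x)\e^{-c\cL/2}\). Taking \(I=(x/2,x]\), we get \(\rho x=2N^*(x)(1+O(1/D))\). It follows that \(B\ll\rho|I|/D\) for every interval \(I\) under consideration, and so
\begin{equation}\label{eq:uniform}
  N(I)=\frac{2|I|}xN^*(x)\bigl(1+O(1/D)\bigr).
\end{equation}
In particular, \(N^*(x/2)=\frac12N^*(x)(1+O(1/D))\). Iteration gives \(N^*(x/2^i)=2^{-i}N^*(x)\e^{O(i/D)}\) as long as \(2^i\leq\sqrt x\). Summing over these \(i\), we obtain
\[
  N(x)=2N^*(x)\bigl(1+O(1/D)\bigr)+O(\sqrt x).
\]
The last term is negligible by Proposition~\ref{prop:lower}. The theorem now follows from \eqref{eq:uniform} with \(I=(x,x+H]\).
\end{proof}

\section{Sums of \texorpdfstring{\(\theta(p)\)}{theta(p)} in Short Intervals}\label{sec:sums}
We need a lower and an upper bound for the frequency with which \(\ell(d)\) falls in a short interval. From here on, \(y\) is large and \(L:=\log y\).

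\begin{lemma}\label{lem:greedy}
There are absolute constants \(t_0,C>0\) with the following property. Let \(L^3/y<t\leq t_0\), and let \(\mathcal B\) be a set of at most \(t^{-1/2}\) primes. Let \(\mathcal E\) be the set of squarefree \(d\) that have at most \(C\log L\) prime factors, all in \([1/(2t),y]\setminus\mathcal B\), and that satisfy
\[
  \frac1y<t-\ell(d)\leq\frac{L^3}y.
\]
Then
\[
  \sum_{d\in\mathcal E}\frac1d\geq\frac{\exp\{-C(\log L)^2\}}{ty}.
\]
\end{lemma}

\begin{proof}
We choose the primes one at a time, starting from the remainder \(s=t\). While \(s>L^3/y\), put \(s':=\max\{s^{4/3},2/y\}\), choose a prime \(p\notin\mathcal B\) with
\[
  s'/2<s-\theta(p)\leq s',
\]
and replace \(s\) by \(s-\theta(p)\).

If \(t_0\) is small, then \(s'\leq s/10\). The condition on \(p\) defines a subinterval of \([1/(2s),2/s]\) of length \(\asymp s'/s^2\geq s^{-2/3}\). By \eqref{eq:short}, it contains \(\gg s'/(s^2\log(1/s))\) primes, and at most half of them belong to \(\mathcal B\). So the available primes satisfy
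\[
  \sum\frac1p\geq\frac{c_4s'}{sL}
\]
for an absolute constant \(c_4\in(0,1)\).

The chosen primes increase strictly and are at most \(y\). The remainder always exceeds \(1/y\). Each step either ends the process or replaces \(s\) by a number at most \(s^{4/3}\), so there are \(O(\log L)\) steps.

Suppose that every run from \(s\) has at most \(k\) steps. We claim that the sum of \(1/d\) over these runs is at least \((c_4/L)^k/(sy)\). If the process has ended, the sum is \(1\geq1/(sy)\). Otherwise, by induction, it is at least
\[
  \frac{c_4s'}{sL}\cdot\frac{(c_4/L)^{k-1}}{s'y}.
\]
This proves the claim, and the case \(s=t\) gives the lemma.
\end{proof}

In what follows, \(\delta\) is the reciprocal of a fixed integer that is at least \(20\).

\begin{lemma}\label{lem:concentration}
There is an integer \(j=j(\delta)\geq4\) such that, for \(y^\delta\leq z\leq y^{1-\delta}\) and every interval \(J\) of length \(2L^3/y\),
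\[
  \sum_{\substack{z<p_1,\ldots,p_j\leq zy^\delta\\
  \theta(p_1)+\cdots+\theta(p_j)\in J}}\frac1{p_1\cdots p_j}
  \ll L^{j+3}y^{2\delta}\,\frac zy.
\]
\end{lemma}

\begin{proof}
Cover \((z,zy^\delta]\) by \(O(L)\) intervals \((Z,2Z]\) with \(z\leq Z\leq zy^\delta\). Fix one such interval \((Z_i,2Z_i]\) for each \(p_i\). The indicator of \(J\) is at most a constant times a sum of \(O(L^3)\) translates of
\[
  \Bigl(\frac{\sin\pi yv}{\pi yv}\Bigr)^2
  =\frac1y\int_{-y}^y\Bigl(1-\frac{|\xi|}y\Bigr)\e^{2\pi i\xi v}\,\mathrm d\xi.
\]
By positivity, we may let the \(p_i\) run over all integers. The contribution of the chosen intervals is then
\begin{equation}\label{eq:fejer}
  \ll\frac{L^3}y\int_{-y}^y\prod_{i=1}^j|E_{Z_i}(\xi)|\,\mathrm d\xi,
  \qquad
  E_Z(\xi):=\frac1Z\sum_{Z<n\leq2Z}\e^{2\pi i\xi\theta(n)}.
\end{equation}

Suppose that \(zy^{2\delta}\leq|\xi|\leq y\), and put \(T:=|\xi|/Z\). Then \(y^\delta\leq T\leq Z^{1/\delta}\). On \([Z,2Z]\), the \(k\)-th derivative of \(\xi\theta(t)\) has constant sign and size \(\asymp_kTZ^{-k}\). If \(T\leq Z^{1/2}\), the Kusmin--Landau inequality gives \(E_Z(\xi)\ll y^{-\delta}\). Otherwise there is an integer \(k\) with \(2\leq k\leq1/\delta+2\) and \(Z^{-3/2}<TZ^{-k}\leq Z^{-1/2}\). Then \eqref{eq:vdc} gives \(E_Z(\xi)\ll Z^{-2^{-k-1}}\). In both cases
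\[
  E_Z(\xi)\ll y^{-1/j},\qquad j:=2^{1/\delta+3}/\delta.
\]
For the other \(\xi\) we use \(E_Z(\xi)\ll1\). The integral in \eqref{eq:fejer} is thus \(O(zy^{2\delta})\), and there are \(O(L^j)\) choices of the intervals.
\end{proof}

\section{A Weighted Upper Bound}\label{sec:weighted}
We now compare primitive abundant numbers with small deficient numbers. Define
\begin{align*}
  \cD(y)&:=\Bigl\{n\leq\e^{L^3}:Q(n)\leq y,\ \frac1{2y}<g(n)\leq\frac{L^3}y\Bigr\},\\
  \cA(y)&:=\bigl\{n\leq\e^{L^3}:n\in\cA,\ y/2<Q(n)\leq y\bigr\},
\end{align*}
and
\[
  V:=\frac{7\delta L}{\log L},\qquad
  G(y):=\sum_{\substack{m\in\cD(y)\\m\leq y^V}}\frac1m.
\]
If \(n\in\cD(y)\cup\cA(y)\), then every proper divisor of \(n\) is deficient, and Lemma~\ref{lem:criterion} gives
\begin{equation}\label{eq:common}
  |g(n)|\leq L^3/y,\qquad \omega(n)\leq2L^3,\qquad n\geq y^{1/(2A)}.
\end{equation}

The first lemma relates these sets to Davenport's function.

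\begin{lemma}\label{lem:davenport}
\begin{enumerate}
\item[(a)] The sum of \(1/m\) over the integers with \(P^+(m)\leq y\) and \(1/(2y)<g(m)\leq1/z\) is \(O(L\Delta(z))\). In particular, \(G(y)\ll L\Delta(y/L^3)\).
\item[(b)] One has \(\Delta(y)-\Delta(2y)\leq\sum_{n\in\cD(y)}1/n+O(y^{-2})\).
\end{enumerate}
\end{lemma}

\begin{proof}
For each \(m\) in (a), consider the event
\[
  \prod_{p\leq y^2}p^{\nu_p}=m,\qquad
  \sum_{p>y^2}\ell(p^{\nu_p})<\frac1{2y}.
\]
The last sum has expectation \(O(y^{-2})\), so the event has probability \(\gg1/(mL)\). These events are disjoint, and each implies \(0<\log\alpha-X\leq1/z\). This proves (a).

For (b), let \(a_p\geq0\) be maximal with \(p+\cdots+p^{a_p}\leq y\), and put
\[
  b_p:=p+\cdots+p^{a_p+1}\geq\max\{p,y\},
  \qquad
  n:=\prod_pp^{\min\{\nu_p,a_p\}}.
\]
The random integer \(n\) has \(Q(n)\leq y\), and \(\PP(n=m)\leq1/m\) for every \(m\). The prime \(p\) contributes to \(X':=X-\ell(n)\geq0\) only if \(\nu_p>a_p\). This has probability at most \(2/b_p\), and by \eqref{eq:increment} the contribution is then at most \(2/b_p\). Therefore
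\[
  \mathbb E\,\e^{yX'}\leq\exp\Bigl\{O\Bigl(y\sum_pb_p^{-2}\Bigr)\Bigr\}\ll1,
\]
so \(\PP(X'>L^2/y)\ll\e^{-L^2}\). By \eqref{eq:euler},
\[
  \PP(n>\e^{L^3})\leq\e^{-L^2}\sum_{P^+(m)\leq y}m^{1/L-1}\ll\e^{-L^2}L^3.
\]
Outside these two events, \(1/(2y)<\log\alpha-X\leq1/y\) implies \(n\in\cD(y)\).
\end{proof}

The next lemma gives crude bounds. It is the only place where the Diophantine hypothesis is essential.

\begin{lemma}\label{lem:crude}
There is \(c_0=c_0(\alpha)\in(0,1]\) such that
\[
  \sum_{n\in\cD(y)\cup\cA(y)}\frac1n\ll y^{-c_0},
  \qquad \Delta(y)\ll y^{-c_0}.
\]
Moreover, \(G(y)\geq y^{-1-o(1)}\) and \(\Delta(y)\geq y^{-1-o(1)}\).
\end{lemma}

\begin{proof}
Put \(\eta:=1/(8A+8)\). Write \(n\in\cD(y)\cup\cA(y)\) as \(sp_1\cdots p_k\), where \(s\) is squarefull and \(p_1<\cdots<p_k\) are the primes dividing \(n\) exactly once. There are \(O(\sqrt t)\) squarefull numbers up to \(t\), so the \(n\) with \(s>y^\eta\) contribute \(O(y^{-\eta/2}L)\) to the sum.

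Suppose that \(s\leq y^\eta\), and put \(m_i:=sp_1\cdots p_i\). For \(0\leq i<k\), the number \(m_i\) is deficient. By Lemma~\ref{lem:criterion}(b) and \eqref{eq:common},
\[
  m_i^{-A}\ll g(m_i)\leq\frac{L^3}y+\frac{2L^3}{p_{i+1}}\leq\frac{3L^3}{p_{i+1}}.
\]
Hence \(m_{i+1}\ll L^3m_i^{A+1}\). Since \(n>y^{2\eta}\), some \(m_i\) exceeds \(y^{2\eta}\), and the first one is \(O(L^3y^{1/4})\). Thus \(n=dn'\) with \((d,n')=1\), where \(d=m_i/s\) is squarefree and \(y^\eta<d\leq y^{1/3}\).

Once \(n'\) is given, \(\ell(d)\) lies in a fixed interval of length \(2L^3/y\). By Lemma~\ref{lem:criterion}(c), distinct squarefree \(d,d'\leq y^{1/3}\) have \(\sigma(d)d'\neq\sigma(d')d\), and so \(|\ell(d)-\ell(d')|\gg y^{-2/3}/L\). Therefore \(n'\) determines \(d\), and these \(n\) contribute \(O(y^{-\eta}L)\). This proves the first bound with \(c_0=\eta/3\). The second follows by summing Lemma~\ref{lem:davenport}(b) over \(y,2y,4y,\ldots\).

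For the lower bounds, start from \(m=1\) and repeatedly replace \(m\) by \(mp\), where \(p\) is the least prime above \(P^+(m)\) with \(g(mp)>0\). Since \(\sum_p\theta(p)\) diverges, it happens infinitely often that the prime \(p'\) preceding \(p\) exceeds \(P^+(m)\). At such a step,
\[
  0<g(mp)\leq\theta(p')-\theta(p)=o(1/p).
\]
So there is a fixed squarefree \(m_*\) with \(0<g(m_*)\leq t_0\) and \(P^+(m_*)<1/(2g(m_*))\). Apply Lemma~\ref{lem:greedy} with \(t=g(m_*)\) and \(\mathcal B\) empty. The numbers \(m_*d\) lie in \(\cD(y)\) and are at most \(y^V\), whence \(G(y)\geq y^{-1-o(1)}\). Lemma~\ref{lem:davenport}(a) transfers this bound to \(\Delta\).
\end{proof}

The following estimate is used for both the lower and the upper bound on \(N(x)\).

\begin{proposition}\label{prop:weighted}
Let \(w\) be completely multiplicative, with
\[
  1\leq w(p)\leq p^{3(\log L)/L}\quad(p\leq y),
  \qquad
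  \sum_{p\leq y}\frac{w(p)}p\leq\delta L.
\]
If \(y\) is large in terms of \(\alpha\) and \(\delta\), then
\[
  \sum_{n\in\cD(y)}\frac{w(n)}n
  +\sum_{\substack{n\in\cA(y)\\n>y^V}}\frac{w(n)}n
  \leq y^{30\delta}G(y).
\]
\end{proposition}

\begin{proof}
The hypotheses and \eqref{eq:euler} give
\begin{equation}\label{eq:free}
  \sum_{P^+(r)\leq y}\frac{w(r)}r\ll y^\delta,
  \qquad
  w(m)\leq y^{21\delta}\quad(m\leq y^V,\ P^+(m)\leq y).
\end{equation}

We begin by removing two sets. The \(n\) whose squarefull part \(s\) exceeds \(y^9\) contribute
\[
  \ll y^\delta\sum_{\substack{s>y^9\\s\text{ squarefull}}}s^{-0.9}\ll y^{-3}.
\]
Next consider the \(n\) whose \(y^\delta\)-smooth part \(m_0\) exceeds \(y^{6V/7}\). Put \(\gamma:=(\log L)/(2\delta L)\). Then \(m_0^\gamma>y^3\), while \(w(p)p^\gamma\leq L^{3\delta+1/2}\leq L^{2/3}\) for \(p\leq y^\delta\). By \eqref{eq:euler}, these \(n\) contribute
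\[
  \ll y^{\delta-3}\sum_{P^+(m_0)\leq y^\delta}w(m_0)m_0^{\gamma-1}
  \leq y^{\delta-3+o(1)}.
\]
Both contributions are at most \(G(y)\), by Lemma~\ref{lem:crude}.

Let \(j\) be as in Lemma~\ref{lem:concentration}. For each remaining \(n\), let \(z\) be the least of \(y^\delta,y^{2\delta},\ldots,y^{1-\delta}\) such that \((z,zy^\delta]\) contains at least \(j\) primes dividing \(n\) exactly once. Put \(z=y\) if there is none. The \(z\)-smooth part \(m\) of \(n\) satisfies
\begin{equation}\label{eq:m-small}
  m\leq y^{6V/7+9+j/\delta}.
\end{equation}
If \(z=y\), then \(n=m\leq y^V\), and so \(n\in\cD(y)\). By \eqref{eq:free}, such terms contribute at most \(y^{21\delta}G(y)\).

Suppose that \(z<y\). Write \(n=mdr\), where \(d\) is the product of the \(j\) smallest of the primes just described. The three factors are pairwise coprime, and \(g(m)=g(n)+\ell(dr)\). We claim that
\begin{equation}\label{eq:gap-m}
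  \frac1{2y}<g(m)\leq\frac{5L^3}z.
\end{equation}
The upper bound follows from \eqref{eq:increment} and \eqref{eq:common}. The lower bound is clear for \(n\in\cD(y)\). For \(n\in\cA(y)\), it holds because \(g(n)>-2/y\) and \(\ell(d)\geq4\theta(y)\geq3/y\).

For fixed \(z,m,r\), the value \(\ell(d)\) lies in an interval of length \(2L^3/y\), and \(w(d)\leq L^{3j}\). We sum over \(d\) by Lemma~\ref{lem:concentration} and over \(r\) by \eqref{eq:free}. We then use \(w(m)\leq y^{21\delta}\) and \(z\leq5L^3/g(m)\). This shows that the terms with \(z<y\) contribute
\begin{equation}\label{eq:after-peeling}
  \ll L^{O(1)}y^{24\delta}\sum_m\frac1{m\,y\,g(m)},
\end{equation}
where \(m\) satisfies \eqref{eq:m-small}, \(Q(m)\leq y\), and \(1/(2y)<g(m)\leq5L^3y^{-\delta}\).

The \(m\) with \(g(m)\leq L^3/y\) lie in \(\cD(y)\) and contribute at most \(2G(y)\) to the last sum. For any other \(m\), apply Lemma~\ref{lem:greedy} with \(t=g(m)\), taking \(\mathcal B\) to be the set of prime factors of \(m\). This gives
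\[
  \frac1{m\,y\,g(m)}\leq\exp\{C(\log L)^2\}\sum_{d'\in\mathcal E}\frac1{md'}.
\]
Each product \(md'\) lies in \(\cD(y)\) and is at most \(y^V\). A given integer has at most \((2L^3+1)^{C\log L}\) representations of this form. Hence \eqref{eq:after-peeling} is at most \(y^{25\delta}G(y)\), which completes the proof.
\end{proof}

\section{Lower Bound on \texorpdfstring{\(N_\alpha(x)\)}{N(x)}}\label{sec:lower}
Put \(\Lambda:=4/c_0\), and call \(y\) \emph{admissible} if
\[
  \cL/8\leq L\leq\Lambda\cL.
\]
Taking \(L=\cL/\sqrt2\) and using Lemma~\ref{lem:crude}, we obtain
\begin{equation}\label{eq:M-lower}
  M(x)\geq x\e^{-(\sqrt2+o(1))\cL}.
\end{equation}
The same lemma shows that
\begin{equation}\label{eq:inadmissible}
  \Delta(y)\e^{-\cL^2/(2L)}\ll\e^{-4\cL}
  \qquad\text{if \(y\geq2\) is not admissible.}
\end{equation}
For admissible \(y\), we have \(\log L=(\frac12+o(1))\log\log x\). We assume from now on that \(\delta\leq1/(30\Lambda^2)\), which ensures that \(y^V\leq\sqrt x\) for large \(x\).

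\begin{lemma}\label{lem:large-primes}
Let \(y\) be admissible and \(x^{1/3}\leq R\leq x\). The number of squarefree \(r\in(0.6R,0.9R]\) with all prime factors in \((y^{1+\delta},y^{1+3\delta}]\) is at least
\[
  R\exp\Bigl\{-\frac{\cL^2}{2L}-o(\cL)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Since \((\log R)/L\to\infty\), there is an integer \(k\leq(\log x)/L\) such that \(Y:=R^{1/k}\) lies in \([y^{1+3\delta/2},y^{1+5\delta/2}]\). Choose \(k-1\) distinct primes in turn. If the product of the first \(i\) is at most \(Y^i\), take the next from \((Y,Yy^{\delta/4}]\). Otherwise take it from \((Yy^{-\delta/4},Y]\). The product of the first \(i\) primes then stays within a factor \(y^{\delta/4}\) of \(Y^i\). At each step, the available primes have \(\sum1/p\gg1\).

Let \(r_1\) be the product of these \(k-1\) primes. There are \(\gg R/(r_1L)\) choices for a last prime in \((0.6R/r_1,0.9R/r_1]\), and all lie in the required range. Each \(r\) is obtained at most \(k!\) times, so we have at least \(R\e^{-O(k)}/(L\,k!)\) integers. Finally, \(k=o(\cL)\) and \(k\log k\leq\cL^2/(2L)+o(\cL)\).
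\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The first assertion is \eqref{eq:M-lower}. For the second, choose \(y_1\) with
\[
  x\Delta(y_1)\exp\{-\cL^2/(2\log y_1)\}\geq M(x)/2.
\]
By \eqref{eq:M-lower} and \eqref{eq:inadmissible}, \(y_1\) is admissible and \(\Delta(y_1)\geq\e^{-2\cL}\). Now \(\Delta(y_1)\) is the sum of \(\Delta(y)-\Delta(2y)\) over \(y=2^iy_1\) with \(i\geq0\), and the inadmissible \(y\) contribute \(O(\e^{-4\cL})\). Hence some admissible \(y\geq y_1\) has \(\Delta(y)-\Delta(2y)\gg\Delta(y_1)/\cL\). Lemmas~\ref{lem:davenport}(b) and~\ref{lem:crude}, with Proposition~\ref{prop:weighted} for \(w=1\), give
\begin{equation}\label{eq:good-y}
  xG(y)\e^{-\cL^2/(2L)}\gg y^{-30\delta}M(x)/\cL.
\end{equation}

Let \(m\in\cD(y)\) with \(m\leq y^V\), and put \(q_m:=1/g(m)\in[y/L^3,2y)\). Let \(r\) be one of the integers in Lemma~\ref{lem:large-primes}, with \(R=x/(mq_m)\). Then \(\ell(r)\ll y^{-1-\delta}\log x=o(g(m))\). The condition
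\[
  0\leq\theta(q)+\ell(r)-g(m)<\theta(y^{1+3\delta})
\]
therefore defines an interval for \(q\) with endpoints \((1+o(1))q_m\) and length \((1+o(1))q_m^2y^{-1-3\delta}\). By \eqref{eq:short}, this interval contains at least \(q_my^{-4\delta}\) primes \(q\nmid m\).

For each such \(q\), the factors of \(n=mqr\) are pairwise coprime, \(x/2<n\leq x\), and \(Q(n)\leq y^{1+3\delta}\). Thus \(n\in\cA\) by Lemma~\ref{lem:criterion}(a). The integer \(n\) determines \(r\) and leaves \(O(\log x)\) choices for \(q\). Summing over \(m\) and using \eqref{eq:good-y}, we find that
\[
  N(x)-N(x/2)\geq xG(y)y^{-4\delta}\exp\Bigl\{-\frac{\cL^2}{2L}-o(\cL)\Bigr\}
  \geq M(x)\e^{-(34\Lambda\delta+o(1))\cL}.
\]
Since \(\Lambda\) does not depend on \(\delta\), and \(\delta\) is arbitrarily small, the proposition follows.
\end{proof}

\section{Upper Bound on \texorpdfstring{\(N_\alpha(x)\)}{N(x)}}\label{sec:upper}
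For admissible \(y\), put \(\beta:=(\log L-2\log\log L)/L\). Then
\begin{equation}\label{eq:beta}
  \beta\log x=\frac{\cL^2}{2L}+o(\cL),
  \qquad
  y^\beta\sum_{p\leq y}\frac1p\ll\frac L{\log L}.
\end{equation}

\begin{lemma}\label{lem:rankin}
Let \(y\) be admissible. Let \(v\) be completely multiplicative, with
\[
  1\leq v(p)\leq p^{2(\log L)/L}\quad(p\leq y),
  \qquad
  \sum_{p\leq y}v(p)p^{\beta-1}\ll\frac L{\log L}.
\]
Then, uniformly in \(y\) and \(v\),
\[
  \sum_{\substack{n\in\cA(y)\\\sqrt x<n\leq2x}}v(n)\leq M(x)\e^{o(\cL)}.
\]
\end{lemma}

\begin{proof}
Proposition~\ref{prop:weighted} applies to \(w(n)=n^\beta v(n)\), and \(v(n)\leq(2x)^{1-\beta}w(n)/n\) for \(n\leq2x\). With Lemma~\ref{lem:davenport}(a), it shows that the sum is
\[
  \ll x^{1-\beta}y^{30\delta}L\,\Delta(y/L^3)
  \leq x^{-\beta}y^{30\delta}L\,M(x)\exp\Bigl\{\frac{\cL^2}{2(L-3\log L)}\Bigr\}.
\]
By \eqref{eq:beta}, this is at most \(M(x)\e^{(30\Lambda\delta+o(1))\cL}\), and \(\delta\) is arbitrarily small.
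\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Classify \(n\in\cA\cap[1,2x]\) by the power of two \(y\) with \(y/2<Q(n)\leq y\).

If \(\log y<\cL/8\), then \(P^+(n)\leq\e^{\cL/8}\). Take \(\beta\) corresponding to \(L=\cL/8\). By \eqref{eq:euler} and \eqref{eq:beta}, the number of such \(n\) is at most
\[
  (2x)^{1-\beta}\sum_{P^+(n)\leq\e^{\cL/8}}n^{\beta-1}\leq x\e^{-(4+o(1))\cL}.
\]
If \(\log y\geq\cL/8\), then \(2x\leq\e^{L^3}\), and so \(n\in\cA(y)\). By Lemma~\ref{lem:crude}, the values with \(\log y>\Lambda\cL\) account for \(O(x\e^{-4\cL})\) integers. In view of \eqref{eq:M-lower}, only \(O(M(x)\e^{-\cL})\) integers have \(n\leq\sqrt x\) or an inadmissible \(y\).

There are \(O(\cL)\) admissible powers of two, so Lemma~\ref{lem:rankin} with \(v=1\) proves the first assertion. Now fix one of these \(y\), and let \(n\in\cA(y)\cap[x/4,2x]\). Condition (R1) holds for such \(n\).

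For (R2), take \(v(p)=p^{\beta/3}\) when \(p\leq y^{3/4}\), and \(v(p)=1\) otherwise. Then \(v(p)p^\beta\leq y^\beta\) for \(p\leq y\), so Lemma~\ref{lem:rankin} applies. If the \(y^{3/4}\)-smooth part of \(n\) exceeds \(\sqrt x\), then
\[
  v(n)\geq x^{\beta/6}\geq\e^{\cL/(13\Lambda)}.
\]
There are thus at most \(M(x)\e^{-\cL/(14\Lambda)}\) such \(n\). For every other \(n\), the prime factors above \(y^{3/4}\) occur to the first power, are at most \(Q(n)\), and have product at least \(\sqrt x/4\). This implies (R2).

Suppose that (R3) fails. Then, for some integer \(t\in[0,2L]\), more than \((\log x)/(30L)\) prime factors of \(n\) belong to
\[
  \mathcal P_t:=\{p>y^{2/3}:|\log p-t|\leq3D\}.
\]
Take \(v(p)=L/D\) on \(\mathcal P_t\), and \(v(p)=1\) elsewhere. We have \(\sum_{p\in\mathcal P_t}1/p\ll D/L\), and \(L/D\leq p^{2(\log L)/L}\) on \(\mathcal P_t\). So Lemma~\ref{lem:rankin} applies again. Since \(L/D\geq(\log x)^\varepsilon\), each of these \(n\) has
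\[
  v(n)\geq\exp\Bigl\{\frac{\varepsilon\cL^2}{30L}\Bigr\}\geq\e^{\varepsilon\cL/(30\Lambda)}.
\]
Summing over \(t\) and \(y\), we obtain the second assertion with \(c=\varepsilon/(31\Lambda)\).
\end{proof}

This completes the proofs of Theorems~\ref{thm:local} and~\ref{thm:size}.

\section{The Constant in the Exponent}\label{sec:constant}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Put \(K(L):=\log(1/\Delta(\e^L))\), which is nondecreasing, and let
\[
  \kappa_0:=\liminf_{L\to\infty}K(L)/L.
\]
Lemma~\ref{lem:crude} gives \(K(L)\leq(1+o(1))L\) and \(c_0\leq\kappa_0\leq1\). By Theorem~\ref{thm:size}, \eqref{eq:M-lower} and \eqref{eq:inadmissible},
\begin{equation}\label{eq:legendre}
  \log\frac x{N(x)}=\inf_L\Bigl(K(L)+\frac{\cL^2}{2L}\Bigr)+o(\cL),
\end{equation}
where the infimum may be restricted to the admissible range. The arithmetic--geometric mean inequality bounds the right side below by \((\sqrt{2\kappa_0}-o(1))\cL\). Equality holds asymptotically if \(K(L)/L\to\kappa_0\) along a sequence and \(x\) is chosen so that \(\cL=\sqrt{2\kappa_0}\,L\). Therefore
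\begin{equation}\label{eq:liminf}
  \liminf_{x\to\infty}\frac{\log(x/N(x))}{\cL}=\sqrt{2\kappa_0}.
\end{equation}
If \(\kappa\) exists, then the choice \(L=\cL/\sqrt{2\kappa}\) works for all large \(x\). So \(c\) exists and equals \(\sqrt{2\kappa}\).

Conversely, suppose that \(c\) exists. By \eqref{eq:legendre} and \eqref{eq:liminf}, for each large \(x\) there is \(L_x\asymp\cL\) with
\[
  K(L_x)+\frac{\cL^2}{2L_x}=(\sqrt{2\kappa_0}+o(1))\cL.
\]
Since \(K(L_x)\geq(\kappa_0-o(1))L_x\), this forces \(L_x\sim\cL/\sqrt{2\kappa_0}\) and \(K(L_x)\sim\kappa_0L_x\). Fix \(\eta>0\). Given a large \(L\), choose \(x\) with \(\cL=(1+\eta)\sqrt{2\kappa_0}\,L\). Then \(L\leq L_x\), and so
\[
  K(L)\leq K(L_x)=(1+\eta+o(1))\kappa_0L.
\]
As \(\eta\) is arbitrary, \(\kappa\) exists.

Finally, almost every \(\alpha>1\) is non-Liouville and is a point at which the monotone function \(F\) has a finite derivative. For such \(\alpha\) we have \(\Delta(y)\ll1/y\). Together with Lemma~\ref{lem:crude}, this gives \(\kappa=1\) and \(c=\sqrt2\).
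\end{proof}

\begin{remark}\label{rem:two}
Let \(\alpha=2\). By \eqref{eq:liminf}, Avidon's upper bound is equivalent to \(\kappa_0\geq1/2\), and the constant \(\sqrt2\) is correct exactly when \(\kappa_0=1\). Fix an integer \(b\geq1\). A solution of \(\sigma(m)=2m-b\) in \((y/2,y]\) has \(1/(2y)<g(m)\leq2b/y\) when \(y\) is large. Lemma~\ref{lem:davenport}(a) therefore gives
\[
  \#\{m\leq y:\sigma(m)=2m-b\}\leq y^{1-\kappa_0+o(1)}.
\]
For general \(b\), the best exponent known to us is \(1/2+o(1)\), due to Anavi, Pollack and Pomerance~\cite{APP}. Any constant \(c_2>1\) in \eqref{eq:erdos} would lower that exponent, and \(c=\sqrt2\) would give the bound \(y^{o(1)}\). We have not been able to prove either statement.
\end{remark}

\end{document}
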